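# Sharp $W^{1,p}$ estimates for the Dirichlet–conormal problem with a Lipschitz interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mixed problem for divergence form elliptic equations in Reifenberg flat domains of $\mathbb R^d$. The interface between the two boundary conditions is close to a Lipschitz graph with arbitrary Lipschitz constant. We prove $W^{1,p}$ solvability for $3/2-\varepsilon<p<3+\varepsilon$ in every dimension. The known range was $2d/(d+1)<p<2d/(d-1)$. If the conormal part is locally almost convex, we obtain the full range $4/3<p<4$. The coefficients may be merely measurable in one direction. We also prove weighted estimates for all $1<p<\infty$, and solve the $L^q$ mixed problem for the Laplacian for all $1<q<2$. These ranges are sharp. Finally, in general Lipschitz domains with $d\ge3$, no exponent $p\ne2$ works for every domain.

## 1. Introduction

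### 1.1. Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a possibly unbounded domain whose boundary is the disjoint union of $\mathcal D$ and $\mathcal N$. Assume that $\Gamma=\overline{\mathcal D}\cap\overline{\mathcal N}$ is nonempty, and put $\delta(x)=\operatorname{dist}(x,\Gamma)$. Let $W^{1,p}_{\mathcal D}$ be the closure of $C_c^\infty(\mathbb R^d\setminus\overline{\mathcal D})$ in $W^{1,p}(\Omega)$, and write $p'=p/(p-1)$. Consider
$$Lu=\operatorname{div}(A\nabla u+bu)+\hat b\cdot\nabla u+cu,$$
where the coefficients are measurable, $A$ is symmetric with $\Lambda I\le A\le\Lambda^{-1}I$, and $|b|+|\hat b|+|c|\le K$.

The mixed problem for $Lu-\lambda u=\operatorname{div}g-f$ asks for $u\in W^{1,p}_{\mathcal D}$ such that
$$\int_\Omega (A\nabla u+bu)\cdot\nabla\psi+(\lambda u-\hat b\cdot\nabla u-cu)\psi=\int_\Omega g\cdot\nabla\psi+f\psi\qquad\forall\psi\in W^{1,p'}_{\mathcal D}.\tag{1.1}$$

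**Hypothesis $H(\gamma,M)$.** There is $R_0>0$ with the following property. Whenever $r\le R_0$ and either $B_r(x_0)\subset\Omega$ or $x_0\in\partial\Omega$, there are orthonormal coordinates $x=(x_1,x_2,x'')$ centered at $x_0$ in which:

* **(H1)** $\int_{B_r}|A(x)-\bar A(x_1)|\,dx\le\gamma|B_r|$, where $\bar A(x_1)$ is the average of $A(x_1,\cdot)$ over $\{|(x_2,x'')|<r\}$.
* **(H2)** If $x_0\in\partial\Omega$, then $B_r\cap\{x_1>\gamma r\}\subset B_r\cap\Omega\subset\{x_1>-\gamma r\}$.
* **(H3)** If $x_0\in\Gamma$, there is an $M$-Lipschitz function $\phi:\mathbb R^{d-2}\to\mathbb R$ with
$$\partial\Omega\cap B_r\cap\{x_2>\phi(x'')+\gamma r\}\subset\mathcal D,\qquad \partial\Omega\cap B_r\cap\{x_2<\phi(x'')-\gamma r\}\subset\mathcal N.$$

We speak of the *convex case* if $\phi$ can always be chosen concave. This includes flat interfaces ($\phi=0$) and the case $d=2$.

Conditions (H1) and (H2) are those of Dong and Kim [DK1, DK2] for the pure boundary problems, and (H3) is that of Dong and Li [DL]. Condition (H1) is weaker than the small BMO condition of [CDL, DL]. (A small BMO matrix given only on $\Omega$ is first extended by averages, as in [J].) A bounded $C^1$ domain with a Lipschitz interface satisfies (H2) and (H3) for every $\gamma>0$, with a fixed $M$.

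### 1.2. Known results

For smooth data, Shamir [Sh] proved $W^{1,p}$ regularity for $p<4$. This is optimal, because of the solution $\operatorname{Im}(x_2+ix_1)^{1/2}$. Savaré [Sa] proved $B^{3/2}_{2,\infty}$ regularity.

Choi, Dong and Li [CDL] proved $W^{1,p}$ solvability for $4/3<p<4$ when $\phi=0$ and $A$ has small mean oscillation in all variables. For the same coefficients, Dong and Li [DL] allowed $\phi$ to be a Lipschitz function of $m$ variables and obtained
$$\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1}.$$
For a general Lipschitz interface $m=d-2$, and this interval shrinks to $\{2\}$ as $d\to\infty$.

For the Laplacian with boundary data in $L^q$, nontangential maximal estimates for $\nabla u$ hold in Lipschitz domains when $q$ is near $1$ [OB, TOB]. The explicit ranges are $q<d/(d-1)$ in $C^{1,1}$ domains (Brown and Croyle [BC]) and $q<(m+2)/(m+1)$ in Reifenberg flat Lipschitz domains [DL].

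To my knowledge these are the best known ranges in this setting. See also the recent papers [DU], on variable coefficients, and [KL], on $W^{2,p}$ estimates. Exponents $p>3$ are known in other geometries: creased domains [MM] and certain three-dimensional polyhedra [HKR]. Gröger's theorem [G] gives $p$ near $2$ in Lipschitz geometries.

### 1.3. New results

Let $\alpha=\alpha(d,\Lambda,M)\in(0,1/2]$ be the exponent of Lemma 2.2 below. **In the convex case, $\alpha=1/2$.** Put
$$p_*=2+\frac1{1-\alpha}\in(3,4].$$

**Theorem 1.** *Let $p_*'<p<p_*$. This includes every $p\in[3/2,3]$, and in the convex case every $p\in(4/3,4)$. There are $\gamma,C>0$ depending only on $d,\Lambda,M,p$, and $\lambda_0$ depending also on $R_0,K$, such that the following holds under $H(\gamma,M)$. For $\lambda\ge\lambda_0$ and $g,f\in L^p(\Omega)$, problem (1.1) has a unique solution $u\in W^{1,p}_{\mathcal D}$, and*
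$$\|\nabla u\|_{L^p}+\sqrt\lambda\,\|u\|_{L^p}\le C\big(\|g\|_{L^p}+\lambda^{-1/2}\|f\|_{L^p}\big).$$
*If $\Omega$ is bounded, then $L:W^{1,p}_{\mathcal D}\to(W^{1,p'}_{\mathcal D})^*$ is an isomorphism whenever it is one for $p=2$.*

The estimate is a special case of a weighted estimate valid for all $p$. Define
$$\sigma(p)=\begin{cases}2-p/2,&1<p\le2,\\ 1-(1-\alpha)(p-2),&p\ge2,\end{cases}\qquad I_p=\big(-\sigma(p),\,(p-1)\sigma(p')\big).$$
Then $0\in I_p$ exactly when $p_*'<p<p_*$. For $p\ge2$ the right endpoint of $I_p$ is $3p/2-2$. In the convex case $I_p=(p/2-2,\,3p/2-2)$ for all $p$.

**Theorem 2.** *Let $1<p<\infty$ and $\beta\in I_p$. There are $\gamma,C,\lambda_0$ as in Theorem 1, depending also on $\beta$, such that the following holds under $H(\gamma,M)$. For $\lambda\ge\lambda_0$ and $g,f\in L^2(\Omega)$, the $W^{1,2}_{\mathcal D}$ solution of (1.1) satisfies*
$$\int_\Omega\big(|\nabla u|+\sqrt\lambda\,|u|\big)^p\delta^\beta\le C\int_\Omega\big(|g|+\lambda^{-1/2}|f|\big)^p\delta^\beta .$$

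Let $N$ denote the nontangential maximal function.

**Theorem 3.** *Let $d\ge3$ and $1<q<2$. Let $\Omega$ be a bounded Lipschitz domain with connected boundary that satisfies (H2) and (H3) with $\gamma=\gamma(d,M,q)$ small. For $g_{\mathcal D}\in W^{1,q}(\partial\Omega)$ and $g_{\mathcal N}\in L^q(\mathcal N)$ there is a harmonic function $u$ with $u=g_{\mathcal D}$ on $\mathcal D$ and $\partial_nu=g_{\mathcal N}$ on $\mathcal N$, nontangentially a.e., such that*
$$\|N(\nabla u)\|_{L^q(\partial\Omega)}\le C\big(\|g_{\mathcal D}\|_{W^{1,q}(\partial\Omega)}+\|g_{\mathcal N}\|_{L^q(\mathcal N)}\big).$$

Uniqueness is inherited from smaller $q$, where it is known [TOB, DL]. The function $\operatorname{Im}(x_2+ix_1)^{1/2}$ rules out $q=2$.

For the last theorem, call $u$ a *positive supersolution* if it is positive and continuous in $\Omega\cap B_3$, agrees there with an element of $W^{1,2}_{\mathcal D}$, and for some $\lambda\ge0$ satisfies $\int_\Omega\nabla u\cdot\nabla\psi+\lambda u\psi\ge0$ for all $0\le\psi\in C_c^\infty(B_3\setminus\overline{\mathcal D})$. An example is the $W^{1,2}_{\mathcal D}$ solution of (1.1) with $L=\Delta$, $\lambda>0$, $g=0$ and a nonzero $0\le f\in C_c^\infty(\Omega)$.

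**Theorem 4.** *Let $d\ge3$.*

*(a) Let $p>2$ and $\beta<p-3$. Take $\Omega=\{x_1>0\}$ and $\mathcal D=\partial\Omega\cap\{x_2\ge M|x_3|\}$ with $M$ large. Then $\int_{\Omega\cap B_2}|\nabla u|^p\delta^\beta=\infty$ for every positive supersolution.*

*(b) Let $p>2$ and $q>1$. There are Lipschitz functions $\Psi,\phi$ such that, for $\Omega=\{x_1>\Psi(x_2,x_3)\}$ and $\mathcal D=\partial\Omega\cap\{x_2\ge\phi(x_3)\}$, every positive supersolution has $\nabla u\notin L^p(\Omega\cap B_2)$ and $N(1_{B_2}\nabla u)\notin L^q(\partial\Omega)$.*

Thus for $d\ge3$, the interval $[3/2,3]$ is exactly the set of $p$ for which Theorem 1 holds for every $M$. We do not claim that $p_*$ is optimal for each fixed $M$. Part (b) shows that flatness of $\partial\Omega$ cannot be replaced by a Lipschitz condition. In particular, the ranges in [G] and [OB] cannot be made independent of the domain. This contrasts with the pure Dirichlet problem [JK].

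### 1.4. Method

The ranges in [BC, DL] come from Savaré's estimate and a Sobolev embedding, which causes the dependence on the dimension. We use Savaré's translation argument only to bound the energy in a thin neighborhood of $\Gamma$. We then combine this bound with pointwise decay at $\Gamma$. Combining an $L^2$ estimate with a Hölder estimate is the idea behind the Jerison–Kenig range [JK]. Related $L^2$-based results for the fractional Laplacian in Lipschitz domains appear in [BN, CFR]. We pass to rough domains and coefficients by a compactness argument in the spirit of [BW] and an iteration over scales.

**Notation.** Functions and their gradients are extended by zero outside their domain. We write
$$\langle v\rangle_{q,B}=\Big(\frac1{|B|}\int_B|v|^q\Big)^{1/q},\qquad e(v;z,r)=r^{-1}\langle v\rangle_{1,B_{4r}(z)}.$$
A set is *$t$-separated* if its distinct points are at distance at least $t$. In Sections 2–5, constants depend only on $d,\Lambda,M$ and the exponents involved, unless stated otherwise.

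## 2. The model problem

In this section $A=A(x_1)$ is measurable, symmetric and elliptic, and $\phi$ is $M$-Lipschitz. Put
$$D=\{x_1=0,\ x_2\ge\phi(x'')\},\qquad \Sigma=\{x_1=0,\ x_2=\phi(x'')\}.$$
For a ball $B$ centered on $\{x_1=0\}$, let $B^+=B\cap\{x_1>0\}$. A *model solution in $B$* is a function $v\in W^{1,2}(B^+)$ with zero trace on $D\cap B$ such that
$$\int_{B^+}A\nabla v\cdot\nabla\psi=0\qquad\forall\psi\in C_c^\infty(B\setminus D).$$

This identity extends to all $\psi\in W^{1,2}(B^+)$ that vanish near $\partial B$ and have zero trace on $D$. Indeed, $\psi(\cdot+he_2)\to\psi$ as $h\downarrow0$. A cutoff in the variable $x_2-\phi(x'')$ splits this translate into an element of $W^{1,2}_0(B^+)$ and a function vanishing near $D$.

**Lemma 2.1.** *If $v$ is a model solution in $B_3$, $0<s<1$ and $t>0$, then*
$$\int_{B_2^+\cap\{|x_2-\phi(x'')|<t\}}|\nabla v|^2\le Ct^s\|v\|^2_{W^{1,2}(B_3^+)}.$$

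*Proof.* Normalize the norm on the right to be $1$. Let $w=\eta v$, where $\eta\in C_c^\infty(B_3)$ equals $1$ on $B_2$. Put $G=vA\nabla\eta$ and $F=-A\nabla v\cdot\nabla\eta$. For every $\psi\in W^{1,2}(\mathbb R^d_+)$ with zero trace on $D$,
$$\mathcal E(w,\psi):=\int_{\mathbb R^d_+}A\nabla w\cdot\nabla\psi=\int_{\mathbb R^d_+}G\cdot\nabla\psi+F\psi .$$
Since $A$ does not depend on $x_2$, we have $\|F\|_{L^2}+\|\partial_2G\|_{L^2}\le C$.

For $h>0$, the translate $w_h=w(\cdot+he_2)$ vanishes on $D$, and $\mathcal E(w_h,w_h)=\mathcal E(w,w)$. By the symmetry of $A$,
$$\mathcal E(w-w_h,w-w_h)=2\mathcal E(w,w-w_h)=2\int(G-G_{-h})\cdot\nabla w+2\int F(w-w_h)\le Ch.$$
Hence $\int_0^1h^{-1-s}\|\nabla w_h-\nabla w\|_{L^2}^2\,dh\le C$, and so
$$\int\|\nabla w(x_1,\cdot,x'')\|^2_{H^{s/2}(\mathbb R)}\,dx_1\,dx''\le C.$$
The embedding $H^{s/2}(\mathbb R)\subset L^{2/(1-s)}(\mathbb R)$ gives $\int_J|k|^2\le C|J|^s\|k\|^2_{H^{s/2}}$ for every interval $J$. Apply this with $J=(\phi(x'')-t,\phi(x'')+t)$ and integrate in $(x_1,x'')$. ∎

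For the rest of this section, $v$ is a model solution in $B_3$ with
$$\|v\|_{L^\infty(B_3^+)}+\|\nabla v\|_{L^2(B_3^+)}\le1 .$$

**Lemma 2.2.** *There is $\alpha=\alpha(d,\Lambda,M)\in(0,1/2]$ such that*
$$\langle v\rangle_{2,B_t(z)}\le Ct^a\qquad\text{for }0<a<\alpha,\quad z\in\Sigma\cap\overline{B_1},\quad 0<t\le1.$$
*If $\phi$ is concave, one may take $\alpha=1/2$.*

*Proof.* Test the equation with $\psi\max(-1,\min(1,v/\epsilon))$, where $0\le\psi\in C_c^\infty(B_3)$, and let $\epsilon\to0$. This gives
$$\int_{B_3^+}A\nabla|v|\cdot\nabla\psi\le0.\tag{2.1}$$
So the even extension of $|v|$ is a subsolution of a uniformly elliptic equation in $B_3$.

Let $m=\sup_{B_t(z)}|v|$, which we may assume positive. Put $k=1-|v|/m$ and rescale $B_t(z)$ to $B_1$. Then $k$ is a supersolution with $0\le k\le1$. Caccioppoli's inequality gives $\|k\|_{W^{1,2}(B_{1/2})}\le C$. The trace of $k$ equals $1$ on $D\cap B_{1/2}$, whose area is at least $c(d,M)$. The trace inequality
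$$\|k\|^2_{L^2(\partial B_{1/2}^+)}\le C\|k\|_{L^2(B_{1/2}^+)}\|k\|_{W^{1,2}(B_{1/2}^+)}$$
therefore yields $\int_{B_{1/2}}k\ge\int_{B_{1/2}}k^2\ge c$. By the weak Harnack inequality, $k\ge c'$ on $B_{1/4}$. Thus $\sup_{B_{t/4}(z)}|v|\le(1-c')\sup_{B_t(z)}|v|$, and iteration proves the first assertion.

Now let $\phi$ be concave. Translate $z$ to $0$ and rotate the variables $(x_2,x'')$ so that $D\supset D_0=\{x_1=0,\ x_2\ge0\}$. Let $h$ minimize the energy in $B_1^+$ among functions that vanish on $D_0$ and equal $|v|$ on the spherical part of the boundary. Then $\|h\|_{W^{1,2}}\le C$. Testing (2.1) and the equation of $h$ with $(|v|-h)_+$ gives $|v|\le h$.

The problem for $h$ is invariant under translations in $x''$. By difference quotients and Caccioppoli's inequality, each derivative $\partial_{x''}^\mu h$ is a model solution for $D_0$ in $B_{3/4}$, with $W^{1,2}$ norm at most $C_\mu$. Apply Lemma 2.1, rescaled, and Poincaré's inequality in two-dimensional half discs. For $t\le1/4$ and $s<1$ we get
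$$\int_{|x''|<1/4}\int_{|(x_1,x_2)|<t}|\partial^\mu_{x''}h|^2\le C_{\mu,s}\,t^{2+s}.$$
Sobolev's embedding in $x''$ gives $\sup_{|x''|<1/4}\int_{|(x_1,x_2)|<t}h^2\,dx_1dx_2\le Ct^{2+s}$. Hence $\langle v\rangle_{2,B_t}\le Ct^{s/2}$. ∎

**Proposition 2.3.** *Let $1<q<\infty$, $\sigma<\sigma(q)$ and $0<\tau\le1/4$. For every $\tau$-separated set $Z\subset\Sigma\cap\overline{B_1}$,*
$$\tau^d\sum_{z\in Z}e(v;z,\tau)^q\le C\tau^\sigma .$$

*Proof.* Write $e_z=e(v;z,\tau)$. The function $v$ vanishes on a fixed fraction of the flat face of $B_{4\tau}^+(z)$. Poincaré's inequality thus gives $\tau^de_z^2\le C\int_{B_{4\tau}^+(z)}|\nabla v|^2$. These half balls have bounded overlap and lie in $B_2^+\cap\{|x_2-\phi|<4(1+M)\tau\}$. By Lemma 2.1,
$$\tau^d\sum_z e_z^2\le C\tau^s\qquad\text{for every }s<1.$$

For $q\ge2$, Lemma 2.2 gives $e_z\le C\tau^{a-1}$. Hence $\tau^d\sum e_z^q\le C\tau^{s-(1-a)(q-2)}$.

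For $q\le2$, we use $\#Z\le C\tau^{2-d}$. Hölder's inequality gives $\tau^d\sum e_z^q\le C\tau^{sq/2+2-q}$.

Take $s$ close to $1$ and $a$ close to $\alpha$. ∎

## 3. Preliminaries in $\Omega$

In Sections 3 and 4 there are no lower order terms, $\lambda\ge0$, and $H(\gamma,M)$ holds. A radius $r$ is *small* if $r\le\varepsilon\min(R_0,\lambda^{-1/2})$. The numbers $\gamma$ and $\varepsilon$ will be decreased finitely many times, depending only on $d,\Lambda,M$ and the exponents.

A ball $B$ is *pure* if $B\cap\partial\Omega$ is contained in $\mathcal D$ or in $\mathcal N$.

**Lemma 3.1.** *Let $r\le R_0/10$.*

*(i) If $r<\delta(x)/5$, then $B_r(x)$ is pure.*

*(ii) If $z\in\Gamma$ and $t\le r$, then a $t$-separated subset of $\Gamma\cap B_r(z)$ has at most $C(r/t)^{d-3/2}$ points.*

*Proof.* (i) Suppose $y\in\mathcal D$ and $y'\in\mathcal N$ lie in $B_r(x)$, and put $\ell=|y-y'|$. By (H2) in $B_{2\ell}(y)$, some boundary point lies within $3\gamma\ell$ of their midpoint. Its distances to $y$ and $y'$ are at most $2\ell/3$. Repeating this construction dyadically produces a continuous curve in $\partial\Omega$ from $y$ to $y'$ that stays within $2\ell$ of $y$. The curve meets $\Gamma$, so $\delta(x)\le5r$.

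(ii) Let $\gamma\le\theta$. By (H2) and (H3), $\Gamma\cap B_r(z)$ is covered by $C(d,M)\theta^{2-d}$ balls of radius $\theta r$ centered on $\Gamma$. Fix $\theta$ so small that this number is at most $\theta^{3/2-d}$, and iterate. ∎

Let $V(B)$ be the closure of $C_c^\infty(B\setminus\overline{\mathcal D})$ in $W^{1,2}(\Omega)$, and put
$$\mathfrak a(u,\psi)=\int_\Omega A\nabla u\cdot\nabla\psi+\lambda u\psi .$$
We say that $u\in W^{1,2}_{\mathcal D}$ *solves in $B$ with data $(g,f)\in L^2$* if $\mathfrak a(u,\psi)=\int_\Omega g\cdot\nabla\psi+f\psi$ for all $\psi\in V(B)$.

For small $\gamma$, the domain $\Omega$ is a $W^{1,q}$ extension domain for all $q$ [LMS]. The local Sobolev–Poincaré inequality [CDL, Theorem 3.1] gives $\langle w\rangle_{\kappa,B}\le Cr\langle\nabla w\rangle_{2,B}$ for $w\in V(B)$, where $B$ has radius $r\le cR_0$ and $\kappa=\kappa(d)>2$. This has two standard consequences.

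First, by Lax–Milgram, there is a unique $w\in V(B_r)$ solving in $B_r$ with given data, and
$$\langle w\rangle_{2,B_r}\le Cr\langle|g|+r|f|\rangle_{2,B_r}.\tag{3.1}$$
Second, by Moser's iteration and Caccioppoli's inequality, if $h$ solves in $B_{4r}$ with zero data, then
$$\sup_{B_{3r}}|h|+r\langle\nabla h\rangle_{2,B_{3r}}\le C\langle h\rangle_{1,B_{4r}}.\tag{3.2}$$

We also need the usual exponentially weighted energy estimate, which holds in any domain. Let $\lambda>0$, and let $\varphi$ be bounded above with $|\nabla\varphi|\le c(\Lambda)\sqrt\lambda$. Testing (1.1) with $ue^{2\varphi}$ gives
$$\int_\Omega(|\nabla u|^2+\lambda u^2)e^{2\varphi}\le C\int_\Omega(|g|^2+\lambda^{-1}f^2)e^{2\varphi}.\tag{3.3}$$
With $\varphi=-c\sqrt\lambda\,|x|$, the same computation applies to the difference of a $W^{1,q}$ solution, $q>2$, and a $W^{1,2}$ solution with the same right-hand side. So two such solutions coincide. This holds for the pure problems too.

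Away from $\Gamma$ we use the following result.

**Theorem (Dong–Kim [DK1, DK2]).** *Let $1<q<\infty$. Assume (H1) and (H2) with $\gamma\le\gamma(d,\Lambda,q)$, and let $\mu>\mu_0(d,\Lambda,q,R_0)$. Then the Dirichlet and conormal problems for $-\operatorname{div}A\nabla+\mu$ with data $g,f\in L^q(\Omega)$ are uniquely solvable in $W^{1,q}_0(\Omega)$ and $W^{1,q}(\Omega)$, respectively. Moreover $\|u\|_{W^{1,q}}\le C(d,\Lambda,q,R_0,\mu)(\|g\|_{L^q}+\|f\|_{L^q})$.*

**Lemma 3.2.** *Let $1<q<\infty$ and $\bar q=\max(q,2)$. Let $r$ be small and $B_{4r}=B_{4r}(x)$ pure. If $u$ solves in $B_{4r}$ with data in $L^{\bar q}(B_{4r})$, then*
$$\langle|\nabla u|+|u|/r\rangle_{q,B_r}\le Ce(u;x,r)+C\langle|g|+r|f|\rangle_{\bar q,B_{4r}}.$$
*Moreover, $\eta u\in W^{1,q}_{\mathcal D}$ for $\eta\in C_c^\infty(B_r)$.*

*Proof.* Rescale to $r=1$, so that $\lambda\le1$ and the hypothesis holds with $R_0=1$. Write $u=w+h$, where $w\in V(B_4)$ has the same data as $u$. Then (3.1) and (3.2) bound $\|u\|_{L^2(B_3)}$ by the right-hand side. Caccioppoli's inequality does the same for $\|\nabla u\|_{L^2(B_2)}$. This settles $q\le2$.

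For $q>2$, choose $2=q_0<\dots<q_n=q$ with $1/q_j-1/q_{j+1}\le1/d$, and fix a large $\mu$. For $\eta\in C_c^\infty(B_2)$, the function $\eta u$ solves a pure problem for $-\operatorname{div}A\nabla+\mu$ in $\Omega$ with data
$$\big(\eta g+uA\nabla\eta,\ \ \eta f+(g-A\nabla u)\cdot\nabla\eta+(\mu-\lambda)\eta u\big).$$
If $u\in W^{1,q_j}$ near $\operatorname{supp}\eta$, then by Sobolev's embedding these data define a bounded functional on $W^{1,q_{j+1}'}(\Omega)$. Such a functional is represented by data in $L^{q_{j+1}}$. The Dong–Kim theorem gives a $W^{1,q_{j+1}}$ solution, which equals $\eta u$ by the remark after (3.3). After $n$ steps with nested cutoffs we obtain the estimate.

Finally, in the Dirichlet case $\eta u\in W^{1,q}_0(\Omega)$. In the conormal case $\operatorname{supp}\eta$ misses $\overline{\mathcal D}$, so extension and mollification give $\eta u\in W^{1,q}_{\mathcal D}$. ∎

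## 4. Estimates at the interface

### 4.1. One step

**Lemma 4.1.** *Let $1<q<\infty$ and $\sigma<\sigma(q)$. There is $\tau\in(0,1/4]$ such that the following holds if $\gamma$ and $\varepsilon$ are small enough. Let $z\in\Gamma$, let $r$ be small, and let $h$ solve in $B_{4r}(z)$ with zero data. Then for every $\tau r$-separated set $Z\subset\Gamma\cap B_r(z)$,*
$$\tau^d\sum_{z'\in Z}e(h;z',\tau r)^q\le\tau^\sigma e(h;z,r)^q.$$

*Proof.* By scaling, take $z=0$, $r=1$ and $e(h;0,1)=1$. By (3.2),
$$\|h\|_{L^\infty(B_3)}+\|\nabla h\|_{L^2(B_3)}\le C_0.\tag{4.1}$$
Apply Proposition 2.3 with an exponent between $\sigma$ and $\sigma(q)$. It lets us fix $\tau$ so that every model solution $v$ obeying the bound (4.1) satisfies
$$\tau^d\sum_{z'\in Z}e(v;z',\tau)^q\le\tfrac12\tau^\sigma\tag{4.2}$$
for all $\tau$-separated $Z\subset\Sigma\cap\overline{B_1}$.

Suppose the lemma fails for this $\tau$. Then there are counterexamples $\Omega_n,\mathcal D_n,A_n,h_n,Z_n$ with $\gamma_n\to0$ and $\lambda_n\to0$. Use the coordinates given by the hypothesis in $B_4$. We pass to subsequences freely.

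*The geometry.* By (H2) and (H3),
$$\Gamma_n\cap B_4\subset\{|x_1|\le4\gamma_n,\ |x_2-\phi_n(x'')|\le4\gamma_n\}.$$
In particular $\phi_n(0)\to0$. So $\phi_n$ converges locally uniformly to an $M$-Lipschitz function $\phi$, which is concave in the convex case. The sets $Z_n$ have bounded cardinality. They converge, point by point, to a $\tau$-separated set $Z\subset\Sigma\cap\overline{B_1}$.

*The solutions.* By (4.1), $h_n\to v$ weakly in $W^{1,2}$ and strongly in $L^2$ on compact subsets of $B_3^+$. The limit $v$ obeys (4.1). Since the $h_n$ are uniformly bounded, (H2) shows that their zero extensions converge to that of $v$ in $L^2(B_3)$.

Let $B\Subset B_3\cap\{x_2>\phi\}$ be a ball. For large $n$ we have $B\cap\partial\Omega_n\subset\mathcal D_n$, so the zero extensions of $h_n$ are bounded in $W^{1,2}(B)$. Hence the zero extension of $v$ lies in $W^{1,2}(B)$. It follows that $v$ has zero trace on $D\cap B_3$.

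*The equation.* We use four standard facts about the $H$-convergence of Spagnolo and Murat–Tartar (see [T], [Al, Chapter 1]):

1. Symmetric matrix fields with bounds $\Lambda,\Lambda^{-1}$ form a sequentially compact class.
2. A limit of fields that depend only on $x_1$ depends only on $x_1$.
3. Two sequences whose difference tends to $0$ in $L^1$ have the same limit.
4. If $A_n$ $H$-converges to $A_*$, $h_n\rightharpoonup v$ in $W^{1,2}_{\rm loc}$, and $\operatorname{div}A_n\nabla h_n$ converges in $W^{-1,2}_{\rm loc}$, then $A_n\nabla h_n\rightharpoonup A_*\nabla v$ in $L^2_{\rm loc}$.

By (H1) and facts 1–3, $A_n$ $H$-converges to a symmetric $A_*(x_1)$ with the same bounds. The fluxes $1_{\Omega_n}A_n\nabla h_n$ are bounded in $L^2(B_3)$. By fact 4 and (H2), they converge weakly there to $1_{B_3^+}A_*\nabla v$. By (H2) and (H3), each $\psi\in C_c^\infty(B_3\setminus D)$ is an admissible test function for $h_n$ when $n$ is large. Passing to the limit, we find that $v$ is a model solution for $A_*$.

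The $L^2$ convergence gives $\tau^d\sum_{z'\in Z}e(v;z',\tau)^q\ge\tau^\sigma$, which contradicts (4.2). ∎

### 4.2. Summing over scales

Fix $1<q<\infty$ and $\beta>-\sigma(q)$. Choose $\sigma\in(-\beta,\sigma(q))$, and let $\tau$ be given by Lemma 4.1. Suppose, after scaling, that $0\in\Gamma$, the radius $1$ is small, and $u$ solves in $B_6$ with data $(g,f)$.

Put $r_k=\tau^k$, and let $Z_k$ be a maximal $r_k$-separated subset of $\Gamma\cap B_2$. For $z\in Z_k$ and $r=r_k$, let $w_{z,r}\in V(B_{24r}(z))$ solve in $B_{24r}(z)$ with data $(g,f)1_{B_{4r}(z)}$. Define
$$m(z,r)=e(w_{z,r};z,r)+\big\langle(|g|+r|f|)1_{\{\delta\ge\tau r/2\}}\big\rangle_{\bar q,B_{4r}(z)}.$$

**Lemma 4.2.** *In this situation,*
$$\int_{\Omega\cap B_1}\Big(|\nabla u|+\frac{|u|}\delta\Big)^q\delta^\beta\le C\|u\|^q_{L^1(B_6)}+C\sum_{k\ge0}r_k^{d+\beta}\sum_{z\in Z_k}m(z,r_k)^q .$$

*Proof.* Define $a_k,b_k\ge0$ by
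$$a_k^q=r_k^{d+\beta}\sum_{z\in Z_k}e(u;z,r_k)^q,\qquad b_k^q=r_k^{d+\beta}\sum_{z\in Z_k}m(z,r_k)^q .$$
Assign to each $z'\in Z_{k+1}$ a parent $z\in Z_k$ with $|z-z'|<r_k$. The function $u-w_{z,r_k}$ solves in $B_{4r_k}(z)$ with zero data. Apply Lemma 4.1 to it, with $Z$ the set of children of $z$. There are at most $C$ children, and $e(w_{z,r_k};z',r_{k+1})\le Cm(z,r_k)$ for each of them. Therefore
$$\Big(\tau^d\sum_{z'\text{ child of }z}e(u;z',r_{k+1})^q\Big)^{1/q}\le\tau^{\sigma/q}e(u;z,r_k)+Cm(z,r_k).$$
By Minkowski's inequality, $a_{k+1}\le\tau^{(\sigma+\beta)/q}a_k+Cb_k$. Since $\sigma+\beta>0$ and $a_0\le C\|u\|_{L^1(B_6)}$,
$$\sum_ka_k^q\le C\|u\|^q_{L^1(B_6)}+C\sum_kb_k^q.\tag{4.3}$$

The sets $S_k=\Omega\cap B_1\cap\{r_{k+1}\le\delta<r_k\}$ cover $\Omega\cap B_1$, and $S_k\subset\bigcup_{z\in Z_k}B_{2r_k}(z)$. Cover $S_k\cap B_{2r_k}(z)$ by at most $C$ balls of radius $r_{k+1}/24$ centered in that set. Their fourfold dilates lie in $B_{4r_k}(z)\cap\{\delta\ge r_{k+1}/2\}$ and are pure by Lemma 3.1(i). Lemma 3.2 gives
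$$\int_{S_k}(|\nabla u|+|u|/\delta)^q\delta^\beta\le C(a_k^q+b_k^q).$$
Sum over $k$ and use (4.3). ∎

We apply this lemma twice: first to bounded data, and then, by duality, to general data.

**Proposition 4.3.** *Let $z\in\Gamma$, let $\rho$ be small, and let $u$ solve in $B_{6\rho}=B_{6\rho}(z)$ with data $(g,f)$.*

*(i) If $1<q\le2$, $\beta>q/2-2$ and $g=0$, then*
$$\big\langle(|\nabla u|+|u|/\delta)(\delta/\rho)^{\beta/q}\big\rangle_{q,B_\rho}\le C\rho^{-1}\langle u\rangle_{1,B_{6\rho}}+C\rho\|f\|_{L^\infty(B_{6\rho})}.$$

*(ii) If $p\ge2$ and $\beta\in I_p$, then*
$$\big\langle(|\nabla u|+|u|/\delta)(\delta/\rho)^{\beta/p}\big\rangle_{p,B_\rho}\le C\rho^{-1}\langle u\rangle_{1,B_{6\rho}}+C\big\langle(|g|+\rho|f|)(\delta/\rho)^{\beta/p}\big\rangle_{p,B_{6\rho}}.$$

*Proof.* Move the center to $0$ and rescale to $\rho=1$.

(i) By (3.1), $m(z,r_k)\le C\|f\|_{L^\infty(B_6)}$ for $z\in Z_k$. By Lemma 3.1(ii), $r_k^{d+\beta}\#Z_k\le Cr_k^{\beta+3/2}$. This is summable because $\beta>q/2-2>-3/2$. Now apply Lemma 4.2.

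(ii) Choose $\beta_1$ with $\beta<\beta_1<3p/2-2$. Then $-\beta_1/(p-1)>p'/2-2$, so (i) applies with the pair $(p',-\beta_1/(p-1))$.

Fix $z\in Z_k$ and write $r=r_k$, $w=w_{z,r}$ and $B=B_{4r}(z)$. Let $v\in V(B_{24r}(z))$ solve in $B_{24r}(z)$ with data $(0,1_B\operatorname{sgn}w)$. By (3.1), and by (i) with radius $4r$,
$$\big\langle(|\nabla v|+|v|/r)(\delta/r)^{-\beta_1/p}\big\rangle_{p',B}\le Cr.$$
By the symmetry of $\mathfrak a$,
$$\int_B|w|=\mathfrak a(v,w)=\int_Bg\cdot\nabla v+fv .$$
Hölder's inequality then gives
$$e(w;z,r)\le C\big\langle(|g|+r|f|)(\delta/r)^{\beta_1/p}\big\rangle_{p,B}.$$
The second term of $m(z,r)$ obeys the same bound, since $\delta\approx r$ on the set involved.

For each $k$, the balls $B_{4r_k}(z)$ have bounded overlap and lie in $B_6\cap\{\delta<4r_k\}$. Since $\beta<\beta_1$,
$$\sum_kr_k^{d+\beta}\sum_{z\in Z_k}m(z,r_k)^p\le C\int_{B_6}(|g|+|f|)^p\,\delta^{\beta_1}\!\!\sum_{k:\,4r_k>\delta}\!\!r_k^{\beta-\beta_1}\le C\int_{B_6}(|g|+|f|)^p\delta^\beta .$$
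Lemma 4.2 finishes the proof. ∎

## 5. Proofs of Theorems 2 and 1

### Proof of Theorem 2

*Step 1: $p\ge2$, no lower order terms.* Let $\lambda\ge R_0^{-2}$. The estimate is scale invariant, so rescale to $\lambda=\varepsilon^2$. Then the radius $1$ is small. Put $\omega=\min(\delta,1)$ and
$$\Phi_x=\big\|(|g|+|f|)\,\omega^{\beta/p}\big\|_{L^p(B_8(x))}.$$

Cover $B_1(x)\cap\{\delta<1/2\}$ by boundedly many unit balls centered in $\Gamma\cap B_2(x)$. Cover the rest of $B_1(x)$ by boundedly many balls of radius $1/48$ centered in that remaining set. Their fourfold dilates are pure. Proposition 4.3(ii) and Lemma 3.2 give
$$\big\|(|\nabla u|+|u|/\omega)\,\omega^{\beta/p}\big\|_{L^p(B_1(x))}\le C\|u\|_{L^1(B_8(x))}+C\Phi_x.\tag{5.1}$$
Since $-\beta/(p-1)>p'/2-2$, Proposition 4.3(i) gives in the same way, for any solution $v$ with data $(0,f_0)$,
$$\big\|(|\nabla v|+|v|)\,\omega^{-\beta/p}\big\|_{L^{p'}(B_1(x))}\le C\|v\|_{L^1(B_8(x))}+C\|f_0\|_{L^\infty(B_8(x))}.\tag{5.2}$$

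Let $x,y$ range over the lattice $d^{-1/2}\mathbb Z^d$, whose unit balls cover $\mathbb R^d$. Fix $y$, and let $v\in W^{1,2}_{\mathcal D}$ solve (1.1) with data $(0,f_0)$, where $f_0=1_{B_8(y)}\operatorname{sgn}u$. Use (3.3) with $\varphi=c\min(|\cdot-y|,n)$ and let $n\to\infty$. It shows that the right side of (5.2) is at most $Ce^{-c|x-y|}$. Hence
$$\|u\|_{L^1(B_8(y))}=\mathfrak a(v,u)=\int_\Omega g\cdot\nabla v+fv\le C\sum_xe^{-c|x-y|}\Phi_x .$$

Insert this in (5.1), written at $y$, and multiply by $(1+\delta(y))^{\beta/p}$. We have $\delta\approx(1+\delta(x))\,\omega$ on $B_8(x)$. Also, the ratio of $1+\delta(x)$ and $1+\delta(y)$, in either order, is at most $1+|x-y|$. Young's inequality on the lattice therefore gives
$$\int_\Omega(|\nabla u|+|u|/\omega)^p\delta^\beta\le C\int_\Omega(|g|+|f|)^p\delta^\beta.\tag{5.3}$$
This contains the required estimate.

*Step 2: $p<2$, no lower order terms.* The map $T:(g,\lambda^{-1/2}f)\mapsto(\nabla u,\sqrt\lambda\,u)$ is self-adjoint on $L^2(\Omega;\mathbb R^{d+1})$. The dual of $L^p(\delta^\beta)$ is $L^{p'}(\delta^{-\beta/(p-1)})$. Moreover, $\beta\in I_p$ if and only if $-\beta/(p-1)\in I_{p'}$. So this case follows from Step 1.

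*Step 3: lower order terms.* With $X=(\nabla u,\sqrt\lambda\,u)$, problem (1.1) reads
$$X=T(g,\lambda^{-1/2}f)+TPX,$$
where $P$ is multiplication by a matrix of size at most $CK(\lambda^{-1/2}+\lambda^{-1})$. For large $\lambda$, the Neumann series converges in both $L^2$ and $L^p(\delta^\beta)$. ∎

**Remark 5.1.** Let $\Omega$ be bounded, let $\lambda=0$, and suppose there are no lower order terms. By (H3), $\mathcal D$ contains a relatively open part of $\partial\Omega$, so Poincaré's inequality holds on $W^{1,2}_{\mathcal D}$. Rescale so that the radius $1$ is small. Step 1 then involves only finitely many lattice points, and the bound $\|v\|_{L^2}\le C$ replaces (3.3). Thus for $p\ge2$ and $\beta\in I_p$, (5.3) holds with $\delta$ in place of $\omega$, and with $C$ depending also on $\Omega$ and $\mathcal D$.

### Proof of Theorem 1

Take $\beta=0$, and first let $g,f\in L^2\cap L^p$. By Theorem 2, the $W^{1,2}_{\mathcal D}$ solution $u$ lies in $W^{1,p}(\Omega)$ and satisfies the estimate. We check that $u\in W^{1,p}_{\mathcal D}$.

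For $p\le2$, it suffices to cut off at infinity. For $p>2$, move the lower order terms to the right-hand side. Then (5.3) gives $u/\delta\in L^p$. Choose smooth cutoffs $0\le\zeta_t\le1$ that vanish where $\delta<t$, equal $1$ where $\delta>2t$, and satisfy $|\nabla\zeta_t|\le C/t$. Then $\zeta_tu\to u$ in $W^{1,p}$ as $t\to0$. A cutoff at infinity, a partition of unity and the last assertion of Lemma 3.2 show that $\zeta_tu\in W^{1,p}_{\mathcal D}$.

Existence and the estimate for general data follow by density. The adjoint problem has the same form, so it is solvable in $W^{1,p'}_{\mathcal D}$. This gives uniqueness in $W^{1,p}_{\mathcal D}$.

Let $\Omega$ be bounded. Then $L$ is a compact perturbation of the isomorphism $L-\lambda$, so it is Fredholm of index zero. Suppose it is invertible for the exponent $2$. For $p>2$ it is injective, because $W^{1,p}_{\mathcal D}\subset W^{1,2}_{\mathcal D}$, and hence invertible. For $p<2$, apply this to $L^*$ with exponent $p'$ and take adjoints. ∎

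## 6. Proof of Theorem 3

In this section constants may depend on $\Omega$ and $\mathcal D$. We use two known facts about harmonic functions in bounded Lipschitz domains.

**(A)** [V, DaK] For $1<q\le2$, the Dirichlet problem with data in $W^{1,q}(\partial\Omega)$ and the Neumann problem with mean zero data in $L^q(\partial\Omega)$ are solvable, with $\|N(\nabla u)\|_{L^q}$ bounded by the norm of the data. For data in $W^{1,2}(\partial\Omega)$ and $L^2(\partial\Omega)$, respectively, these are the energy solutions.

**(B)** Let $B$ be a ball of radius $r\le r_0(\Omega)$ centered on $\partial\Omega$, and let $N_r$ be the maximal function over cones truncated at distance $r$ from the vertex. There is $C_1$ such that, if $v\in W^{1,2}(\Omega)$ is harmonic and either its Dirichlet or its Neumann data vanish on $C_1B\cap\partial\Omega$, then
$$\int_{B\cap\partial\Omega}N_r(\nabla v)^q\,dS\le Cr^{-1}\int_{C_1B\cap\Omega}|\nabla v|^q,\qquad1<q\le2 .$$

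For $q=2$, (B) is the localized Rellich estimate; see [OB, Section 4]. For $q<2$, use Hölder's inequality. Then bound the $L^2$ average of $\nabla v$ by its $L^1$ average on a larger ball, using (3.2) for the pure problem and Poincaré's inequality. In the Neumann case, first subtract a constant from $v$.

By Lemma 3.1(ii), $\Gamma$ has surface measure zero, and $|B_r(z)\cap\{\delta<t\}|\le Ct^{3/2}r^{d-3/2}$ for $z\in\Gamma$ and $t\le r$. Hence $\int_{B_r(x)}\delta^{-1}\le Cr^{d-1}$ for all $x\in\partial\Omega$. So $\delta^{-1}dx$ is a Carleson measure, and
$$\int_\Omega|\nabla v|^q\delta^{-1}\le C\int_{\partial\Omega}N(\nabla v)^q\,dS\tag{6.1}$$
for harmonic $v$.

It suffices to prove the estimate for the energy solution when $g_{\mathcal D}$ is Lipschitz and $g_{\mathcal N}\in L^2$. Indeed, once $N(\nabla u)\in L^q$, nontangential limits exist a.e. and Green's formula identifies them with the data. General data then follow by density.

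Subtracting the harmonic extension of $g_{\mathcal D}$ and using (A), we may assume $g_{\mathcal D}=0$. Thus $u\in W^{1,2}_{\mathcal D}$ and
$$\int_\Omega\nabla u\cdot\nabla\psi=\int_{\mathcal N}g_{\mathcal N}\psi\,dS\qquad\forall\psi\in W^{1,2}_{\mathcal D}.$$

Cover $\partial\Omega\setminus\Gamma$ by Whitney balls $B_j=B_{r_j}(x_j)$ with $x_j\in\partial\Omega$ and $r_j=c\,\delta(x_j)$. For small $c$, the balls $C_1B_j$ are pure and have bounded overlap, and $\delta\approx r_j$ on $C_1B_j$.

*Step 1: a weighted bound in $\Omega$.* Put $p=q'>2$. Then $p-1\in I_p$, since $-\sigma(p)<p-1<3p/2-2$. For a vector field $G\in C_c^\infty(\Omega)$, let $w\in W^{1,2}_{\mathcal D}$ solve the mixed problem for $\Delta$ with data $(G,0)$. The trace inequality on each $B_j$ and Remark 5.1 give
$$\int_{\partial\Omega}|w|^p\,dS\le C\int_\Omega(|\nabla w|+|w|/\delta)^p\delta^{p-1}\le C\int_\Omega|G|^p\delta^{p-1}.$$
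We have $\int_\Omega\nabla u\cdot G=\int_{\mathcal N}g_{\mathcal N}w\,dS$, and the dual of $L^p(\delta^{p-1})$ is $L^q(\delta^{-1})$. Therefore
$$\int_\Omega|\nabla u|^q\delta^{-1}\le C\|g_{\mathcal N}\|^q_{L^q}.\tag{6.2}$$

*Step 2: the part of each cone near its vertex.* Let $u_1$ solve the Neumann problem with data $g_{\mathcal N}$ on $\mathcal N$ and a constant on $\mathcal D$, chosen to give mean zero. By (A) and (6.1),
$$\int_{\partial\Omega}N(\nabla u_1)^q\,dS+\int_\Omega|\nabla u_1|^q\delta^{-1}\le C\|g_{\mathcal N}\|_{L^q}^q .$$
Apply (B) to $u$ on the Dirichlet balls and to $u-u_1$ on the Neumann balls. Together with (6.2), this gives
$$\sum_j\int_{B_j\cap\partial\Omega}N_{r_j}(\nabla u)^q\,dS\le C\|g_{\mathcal N}\|^q_{L^q}.$$

*Step 3: the rest of each cone.* Let $x\in B_j\cap\partial\Omega$, and let $y$ lie in the cone at $x$ with $|x-y|\ge r_j$. Then $\delta(y)\approx\operatorname{dist}(y,\partial\Omega)\approx|x-y|$. By the mean value property,
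$$|\nabla u(y)|^q\le C\int_{\{\xi\in\Omega:\ |\xi-x|\le C\delta(\xi)\}}|\nabla u(\xi)|^q\,\delta(\xi)^{-d}\,d\xi .$$
The right side does not depend on $y$. By Fubini's theorem, its integral over $x\in\partial\Omega$ is at most $C\int_\Omega|\nabla u|^q\delta^{-1}$. Now (6.2) and Step 2 complete the proof. ∎

## 7. Sharpness

### Proof of Theorem 4

In case (a), let $E=\{0\}$ and $s=0$. In case (b), let $E\subset[0,1]$ be a self-similar Cantor set that contains $0$ and has dimension $s\in(0,1)$, to be chosen. Put $\varrho=\operatorname{dist}(x_3,E)$ and define
$$\text{(a)}\quad\Omega=H=\{x_1>0\};\qquad\qquad\text{(b)}\quad\Omega=\{x_1>\min(2x_2,M\varrho)\}\supset H=\{x_1>2x_2\}.$$
In both cases let $\mathcal D=\partial\Omega\cap\{x_2\ge M\varrho\}$. In (b), the set $\mathcal D$ lies on the walls of thin fins attached to the half space $H$.

Let $S=\overline{B_1}\cap\{x_1=x_2=0,\ x_3\in E\}$, which is contained in $\Gamma\cap\partial H$. Let $\nu$ be the inner unit normal of $H$, and put $Q(z,t)=B_{t/8}(z+t\nu/2)$.

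**Claim.** *Given $a\in(0,1)$, there is $\tau\in(0,1/2]$ such that, for all large $M$, every positive supersolution satisfies*
$$\inf_{Q(z,\tau t)}u\ge\tau^a\inf_{Q(z,t)}u\qquad\text{for }z\in S,\quad0<t\le t_0=\min(1,\lambda^{-1/2}).$$

*Proof of the claim.* Translate and rescale to $z=0$ and $t=1$. Then $\lambda\le1$, and $E$ is replaced by a rescaled copy. Write $Q=Q(0,1)$ and
$$J_G(v)=\int_G(|\nabla v|^2+v^2)-2\int_Qv .$$

Let $h$ minimize $J_\Omega$ on $V(B_1)$. By truncation, $0\le h\le1$. With $m=\inf_Qu$, the function $(mh-u)_+$ belongs to $V(B_1)$ and vanishes on $Q$. Testing the equation of $h$ and the inequality of $u$ with it gives $u\ge mh$. So it suffices to show that $h\ge\tau^a$ on $Q(0,\tau)$.

Let $Q^*$ be the reflection of $Q$ in $\partial H$. Let $h_0\in W_0^{1,2}(B_1)$ solve $-\Delta h_0+h_0=1_{Q\cup Q^*}$. This function is Lipschitz, and $h_0\ge2c_0$ on $B_{1/2}$ for some $c_0=c_0(d)>0$. Fix $\tau\le1/2$ with $\tau^a\le c_0$.

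We construct functions $0\le\chi\le1$ such that $\chi h_0\in V(B_1)$ and
$$\|\chi-1_H\|_{L^2(\Omega\cap B_1)}+\|\nabla\chi\|_{L^2(\Omega\cap B_1)}\to0\quad\text{as }M\to\infty,\tag{7.1}$$
uniformly in the original $z$ and $t$.

In case (a), $\mathcal D\cap B_1\subset\{x_1=0,\ |x_3|\le1/M\}$. Take the logarithmic cutoff in $|(x_1,x_3)|$ that equals $0$ below $2/M$ and $1$ above $2/\sqrt M$. Its energy is at most $C/\log M$.

In case (b), write $x'=(x_1,x_2)$. On $\mathcal D$ we have $x_1=M\varrho$, so $0\le x_1\le x_2$. This closed planar cone meets $\{x_1\ge2x_2\}$ only at $x'=0$. Let $\chi(x')$ be smooth away from $0$ and homogeneous of degree $0$. Choose it equal to $1$ on $\{x_1\ge2x_2\}$ and to $0$ on a conic neighborhood of $\{0\le x_1\le x_2\}$. Then $\nabla\chi=0$ in $H$, and $|\nabla\chi|\le C/|x'|$.

We have $\Omega\setminus H\subset\{\varrho<|x'|/M\}$. By self-similarity, every rescaled copy of $E$ satisfies $|\{|x_3|<1:\varrho<\epsilon\}|\le C\epsilon^{1-s}$. Hence
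$$\int_{(\Omega\setminus H)\cap B_1}(1+|\nabla\chi|^2)\le CM^{s-1}\int_{|x'|<1}|x'|^{-1-s}\,dx'\le CM^{s-1}.$$
A logarithmic cutoff around $\{x'=0\}$ shows that $\chi h_0\in V(B_1)$. This proves (7.1).

The function $h_0$ minimizes $J_H$ among restrictions to $H$ of elements of $W^{1,2}_0(B_1)$, and $h|_H$ belongs to this class. Thus
$$\|h-h_0\|^2_{W^{1,2}(H)}=J_H(h)-J_H(h_0)\le J_\Omega(h)-J_H(h_0)\le J_\Omega(\chi h_0)-J_H(h_0).$$
By (7.1), the right side tends to $0$. Since $(-\Delta+1)(h-h_0)=0$ in $H\cap B_1$, interior estimates give $h\ge c_0\ge\tau^a$ on $Q(0,\tau)$ for large $M$. This proves the claim.

Fix such an $M$. From now on constants may depend on $M$ and $u$. By compactness, $u$ has a positive lower bound on $\bigcup_{z\in S}Q(z,t_0)$. Iterating the claim gives $u\ge ct^a$ on $Q(z,t)$ for $t=\tau^kt_0$ and $z\in S$.

In both cases $\Omega$ has the form $\{x_1>\Psi\}$. The bi-Lipschitz map $x\mapsto(x_1-\Psi,\,x_2-M\varrho,\,x'')$ sends $\Omega$ to a half space and $\mathcal D$ to half of its boundary. So Poincaré's inequality yields
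$$\int_{\Omega\cap B_{Ct}(z)}|\nabla u|\ge\frac ct\int_{Q(z,t)}u\ge ct^{d-1+a}.\tag{7.2}$$
For small $t$, there are at least $ct^{-(d-3+s)}$ points $z\in S$ for which these balls, or any fixed dilates of them, are disjoint and lie in $B_2$.

In case (a), $\beta/(p-1)<1$ and $x_1\le\delta\le Ct$ on these balls. Hence $\int_{\Omega\cap B_{Ct}(z)}\delta^{-\beta/(p-1)}\le Ct^{d-\beta/(p-1)}$. Applying Hölder's inequality in (7.2) and summing over $z$, we get
$$\int_{\Omega\cap B_2}|\nabla u|^p\delta^\beta\ge ct^{\,3+\beta-(1-a)p}.$$
Since $\beta<p-3$, the exponent is negative for small $a$. Let $t\to0$.

In case (b), the same argument gives
$$\int_{\Omega\cap B_2}|\nabla u|^p\ge ct^{\,3-s-(1-a)p}.$$
For the maximal function, we may take the cones wide enough to contain the direction $e_1$, since $L^q$ integrability does not depend on the aperture. Integrating along lines parallel to $e_1$ bounds the left side of (7.2) by $Ct\int_{\partial\Omega\cap B_{C't}(z)}N(1_{B_2}\nabla u)\,dS$. Hence
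$$\int_{\partial\Omega}N(1_{B_2}\nabla u)^q\,dS\ge ct^{\,2-s-(1-a)q}.$$
Since $p>2$ and $q>1$, both exponents are negative when $s$ is near $1$ and $a$ is near $0$. Let $t\to0$. ∎

### Consequences

For $p>2$, a $W^{1,p}_{\mathcal D}$ solution with data in $C_c^\infty(\Omega)$ equals the energy solution, by the remark after (3.3). So Theorem 4(a) with $\beta=0$ shows that $W^{1,p}$ solvability can fail for each $p>3$. By duality it can fail for each $p<3/2$. Likewise, Theorem 4(b) shows that in Lipschitz domains it can fail for each $p\ne2$.

For the weights, take a flat interface and $u=\eta\operatorname{Im}(x_2+ix_1)^{1/2}$, where $\eta$ is a radial cutoff equal to $1$ near $0$. Its data are bounded with compact support, but $\int|\nabla u|^p\delta^{p/2-2}=\infty$. So the estimate of Theorem 2 fails at $\beta=p/2-2$, and by duality at $\beta=3p/2-2$. By interpolation, the valid exponents $\beta$ form an interval.

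Hence $I_p$ is optimal in the convex case. Combining this with Theorem 4(a) and duality, we find that for $d\ge3$ the estimate of Theorem 2 holds for every $M$ exactly when
$$\frac p2-2<\beta\le2p-3\quad(p<2),\qquad|\beta|<1\quad(p=2),\qquad p-3\le\beta<\frac{3p}2-2\quad(p>2).$$

## References

[Al] G. Allaire, *Shape Optimization by the Homogenization Method*, Springer, 2002.

[BC] R. M. Brown, L. D. Croyle, Estimates for the $L^q$-mixed problem in $C^{1,1}$-domains, arXiv:1902.08843.

[BN] J. P. Borthagaray, R. H. Nochetto, Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains, arXiv:2110.02801.

[BW] S.-S. Byun, L. Wang, Elliptic equations with BMO coefficients in Reifenberg domains, *Comm. Pure Appl. Math.* 57 (2004).

[CDL] J. Choi, H. Dong, Z. Li, Optimal regularity for a Dirichlet-conormal problem in Reifenberg flat domain, arXiv:1904.00545.

[CFR] R. Colombo, X. Fernández-Real, X. Ros-Oton, The fractional Laplacian in Lipschitz domains: Dahlberg's theorem and $L^2$-solvability, arXiv:2607.14909.

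[DaK] B. Dahlberg, C. Kenig, Hardy spaces and the Neumann problem in $L^p$ for Laplace's equation in Lipschitz domains, *Ann. of Math.* 125 (1987).

[DK1] H. Dong, D. Kim, Higher order elliptic and parabolic systems with variably partially BMO coefficients in regular and irregular domains, *J. Funct. Anal.* 261 (2011).

[DK2] H. Dong, D. Kim, The conormal derivative problem for higher order elliptic systems with irregular coefficients, arXiv:1203.1499.

[DL] H. Dong, Z. Li, The Dirichlet-conormal problem with homogeneous and inhomogeneous boundary conditions, arXiv:2003.10980.

[DU] H. Dong, M. Ulmer, Nontangential maximal function estimates for the elliptic mixed boundary value problem with variable coefficients, arXiv:2603.10973.

[G] K. Gröger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, *Math. Ann.* 283 (1989).

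[HKR] R. Haller-Dintelmann, H.-C. Kaiser, J. Rehberg, Elliptic model problems including mixed boundary conditions and material heterogeneities, *J. Math. Pures Appl.* 89 (2008).

[J] P. W. Jones, Extension theorems for BMO, *Indiana Univ. Math. J.* 29 (1980).

[JK] D. Jerison, C. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, *J. Funct. Anal.* 130 (1995).

[KL] R. Khandelwal, Z. Li, On the $W^{2,p}$ solvability for mixed boundary value problems, arXiv:2609.30090.

[LMS] A. Lemenant, E. Milakis, L. V. Spinolo, On the extension property of Reifenberg-flat domains, *Ann. Acad. Sci. Fenn. Math.* 39 (2014).

[MM] I. Mitrea, M. Mitrea, The Poisson problem with mixed boundary conditions in Sobolev and Besov spaces in non-smooth domains, *Trans. Amer. Math. Soc.* 359 (2007).

[OB] K. A. Ott, R. M. Brown, The mixed problem for the Laplacian in Lipschitz domains, arXiv:0909.0061.

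[Sa] G. Savaré, Regularity and perturbation results for mixed second order elliptic problems, *Comm. Partial Differential Equations* 22 (1997).

[Sh] E. Shamir, Regularization of mixed second-order elliptic problems, *Israel J. Math.* 6 (1968).

[T] L. Tartar, *The General Theory of Homogenization*, Springer, 2009.

[TOB] J. L. Taylor, K. A. Ott, R. M. Brown, The mixed problem in Lipschitz domains with general decompositions of the boundary, arXiv:1111.1468.

[V] G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, *J. Funct. Anal.* 59 (1984).
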